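\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the Szeg\H{o} limit theorem on polygons]
{A short proof of the Szeg\H{o} limit theorem\\ for translation-invariant operators on polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Fourier multiplier on $\Lp^2(\R^2)$ whose symbol has integrable derivatives of all orders, and let $A_{P_L}$ be its compression to a polygon $P$ dilated by a factor $L$. Pfirsch proved that, for entire $h$ with $h(0)=0$, the trace of $h(A_{P_L})$ is a quadratic polynomial in $L$ up to an error $\mathcal{O}(L^{-\infty})$, and he expressed the coefficients through half-plane and sector operators. We give a short, self-contained proof of this theorem, including the formulas for the coefficients and the trace class property of the operators in them. Following Kac and Widom, we write each trace as an integral of an area over closed loops. The expansion then results from integrating one exact identity of plane geometry. No localisation of operators is needed, and convex and concave corners enter through the same formula.
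\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded function $\sigma:\R^2\to\mathbb{C}$, the \emph{symbol}, and let $\mathcal{F}$ be the unitary Fourier transform on $\Lp^2(\R^2)$. We consider the translation-invariant operator $A$ and its compressions to measurable sets $\Omega\subseteq\R^2$,
\begin{align*}
A:=\mathcal{F}^\ast\sigma\mathcal{F},\qquad A_\Omega:=\chi_\Omega A\chi_\Omega .
\end{align*}
The latter are known as \emph{truncated Wiener--Hopf operators}. Given a bounded set $\Omega$ and an entire \emph{test function} $h$ with $h(0)=0$, a Szeg\H{o}-type theorem describes
\begin{align}\label{eq:trace}
\tr h(A_{\Omega_L}),\qquad \Omega_L:=L\cdot\Omega,
\end{align}
for large $L$. The name refers to Szeg\H{o}'s theorem on Toeplitz determinants \cite{Szego}, which Kac \cite{Kac} carried over to convolution operators on intervals.

For smooth, rapidly decaying symbols the first two terms of \eqref{eq:trace} are a volume term and a boundary term, in any dimension. They were obtained by Widom \cite{Widom1960} for polytopes and by Sobolev \cite{Sobolev} for piecewise $C^1$ Lipschitz domains. For smooth boundaries, Roccaforte \cite{Roccaforte} found the third term and Widom \cite{Widom1985} the full asymptotic series. On boxes the series terminates; see Thorsen \cite{Thorsen} for Toeplitz matrices and Dietlein \cite{Dietlein} for ergodic operators. Pfirsch \cite{Pfirsch} settled the case of an arbitrary polygon $P$ by proving that
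\begin{align}\label{eq:intro}
\tr h(A_{P_L})=L^2c_2+Lc_1+c_0+\mathcal{O}(L^{-\infty}),
\end{align}
with formulas for $c_1$ and $c_0$ in terms of operators on half-planes and sectors. His proof rests on trace norm bounds for $h(A_\Lambda)-h(A_\Omega)$ between pairs of unit cubes. With these he replaces the polygon by sectors and the sectors by half-planes, and he then derives separate asymptotics at convex and at concave corners.

The aim of this paper is a simpler proof of Pfirsch's theorem, with the same hypotheses and conclusions. It consists of one trace formula, Lemma~\ref{lem:trace}, and one exact formula for an area, Proposition~\ref{prop:area}. Beyond the definitions, nothing from \cite{Pfirsch} is used.

The starting point is classical. Writing $\tr (A_\Omega)^k$ as an integral of the volume of an intersection of $k$ translates of $\Omega$ is the method of \cite{Kac,Widom1960,Roccaforte}. Closest to our use of it is the work of Berthiere, Estienne, St\'ephan and Witczak-Krempa on charge cumulants. In \cite[Supplemental Material]{BESW1} they compute this volume for parallelograms and point out that its expansion terminates for polytopes; smooth regions are treated in \cite{BESW2}. In one dimension, Klich and Rajagopal \cite{KR} likewise read the boundary term as a count of paths that leave the domain. The subtraction of half-plane operators at a corner is taken from \cite{Pfirsch}, which builds on \cite{Thorsen,Dietlein}. What we add is twofold. First, we give the area formula for all polygons, convex or not, in a form whose terms match Pfirsch's coefficients one by one. Second, a finite-rank argument shows that the method applies directly to the operators on unbounded sets which define these coefficients, and proves at the same time that they are trace class.

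The theorem is stated in Section~\ref{sec:results}, and the trace formula is proved in Section~\ref{sec:trace}. In Section~\ref{sec:coeff} we apply it to the coefficients. Section~\ref{sec:asympt} contains the area formula and the end of the proof.

We close with some notation. The symbol $\one[\,\cdot\,]$ equals $1$ if the statement in brackets is true and $0$ otherwise. We write $|\cdot|$ for both area and length, and $B_r(x)$ for the closed disc of radius $r$ about $x$. The trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Functions are identified with multiplication operators, and $f\lesssim g$ means $f\leq cg$ with a constant $c$ that does not depend on the variables under consideration.

\section{Results}\label{sec:results}

Throughout, $h(z)=\sum_{k\geq1}\alpha_kz^k$ is entire, and $\sigma$ belongs to $\mathsf{W}^{\infty,1}(\R^2)$, that is, $\sigma$ is smooth and $\sigma$ and all its derivatives are integrable. We put
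\begin{align*}
h_1(z):=h(z)-\alpha_1z,\qquad D_G:=h_1(A_G)-h_1(A)\quad\text{for } G\subseteq\R^2 .
\end{align*}

\subsection{The polygon and the coefficients}
Our notation follows \cite{Pfirsch}. A \emph{polygon} $P$ is a bounded region whose boundary consists of finitely many disjoint simple closed polygonal curves, with $P$ lying on one side of each edge. It need not be convex, connected or simply connected. Null sets do not affect $A_{P_L}$, so we take $P$ to be closed. Its edges form the set $\cE(P)$ and its vertices the set $\Xi(P)$. The interior angle at $X\in\Xi(P)$ is $\gamma_X\in(0,\pi)\cup(\pi,2\pi)$.

For an edge $E$ with endpoints $X$ and $X'$, let $\nu_E$ be the inner unit normal and $\tau_E$ the unit tangent for which $(\tau_E,\nu_E)$ is positively oriented. Set
\begin{gather*}
H_E:=\{x: x\cdot\nu_E\geq0\},\qquad S_E:=\{s\tau_E+t\nu_E:\ 0\leq s\leq1,\ t\geq0\},\\
F(E):=-\cot\gamma_X-\cot\gamma_{X'} .
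\end{gather*}
The \emph{edge coefficients} are
\begin{align}\label{eq:defa}
a_1(\nu_E):=\tr\big(\chi_{S_E}D_{H_E}\big),\qquad
a_0(\nu_E):=\tr\big(\chi_{S_E}\,(x\cdot\nu_E)\,D_{H_E}\big).
\end{align}

For a vertex $X$ with adjacent edges $E^{(1)}$ and $E^{(2)}$, abbreviate $H^{(j)}:=H_{E^{(j)}}$ and $\nu^{(j)}:=\nu_{E^{(j)}}$. If $X$ is \emph{convex}, i.e.\ $\gamma_X<\pi$, put $C:=H^{(1)}\cap H^{(2)}$ and
\begin{align}\label{eq:convex}
b_0(X):=\tr\big(\chi_C\big[h_1(A_C)-h_1(A_{H^{(1)}})-h_1(A_{H^{(2)}})+h_1(A)\big]\big).
\end{align}
If $X$ is \emph{concave}, i.e.\ $\gamma_X>\pi$, put $C:=H^{(1)}\cup H^{(2)}$ and
\begin{align}\label{eq:concave}
b_0(X):={}&\tr\big(\chi_{H^{(1)}\cap H^{(2)}}\big[h_1(A_C)-h_1(A)\big]\big)
+\tr\big(\chi_{C\setminus H^{(1)}}\big[h_1(A_C)-h_1(A_{H^{(2)}})\big]\big)\nonumber\\
&+\tr\big(\chi_{C\setminus H^{(2)}}\big[h_1(A_C)-h_1(A_{H^{(1)}})\big]\big).
\end{align}
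In both cases $P$ coincides with $X+C$ near $X$.

\subsection{Main result}
The following is \cite[Thm.~2.1]{Pfirsch}.

\begin{theorem}\label{thm:main}
Let $P$ be a polygon, $\sigma\in\mathsf{W}^{\infty,1}(\R^2)$, and $h$ entire with $h(0)=0$. Then $h(A_{P_L})$ and all operators under the traces in \eqref{eq:defa}--\eqref{eq:concave} are trace class. For every $N\in\mathbb{N}$,
\begin{align*}
\tr h(A_{P_L})=L^2c_2+Lc_1+c_0+\mathcal{O}(L^{-N})
\end{align*}
as $L\to\infty$, where
\begin{align*}
c_2&=\frac{|P|}{4\pi^2}\int_{\R^2}d\xi\,h(\sigma(\xi)),\\
c_1&=\sum_{E\in\cE(P)}|E|\,a_1(\nu_E),\\
c_0&=\sum_{E\in\cE(P)}F(E)\,a_0(\nu_E)+\sum_{X\in\Xi(P)}b_0(X).
\end{align*}
\end{theorem}

\subsection{Strategy of the proof}
Each trace in the theorem, apart from the linear part of $h$, is an integral over closed loops $Y$ against one fixed measure with finite moments. For $h_1(A_{P_L})$ the integrand is the area of the set of positions at which $Y$ fits into $P_L$. If $Y$ is small compared to $L$, the remaining positions in $P_L$ fill one thin trapezoid along each edge, up to a correction at each vertex that is independent of $L$. The areas of the trapezoids integrate to the terms with $a_1$ and $a_0$, and the corrections integrate to $b_0$. The large loops give the error term.

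\section{A trace formula}\label{sec:trace}

\subsection{The loop measure}
The operator $A$ is convolution with the continuous function
\begin{align*}
K(x):=\frac1{4\pi^2}\int_{\R^2}d\xi\,e^{ix\cdot\xi}\sigma(\xi).
\end{align*}
Integration by parts shows that $K$ decays faster than any power. Hence
\begin{align*}
K_N(x):=(1+|x|)^N|K(x)|
\end{align*}
lies in $\Lp^1\cap\Lp^\infty$ for every $N\geq0$. By Fourier inversion $\sigma$ is bounded.

A \emph{loop} is a tuple $Y=(y_1,\dots,y_{k-1})$ of points of $\R^2$, with $k\geq2$ and the convention $y_0=y_k=0$. We write $x+Y$ for the set $\{x+y_0,\dots,x+y_k\}$, which contains $x$, and put $r(Y):=\max_j|y_j|$. On the space of loops $\cY:=\bigsqcup_{k\geq2}(\R^2)^{k-1}$ define a complex measure $\mu$ by
\begin{align*}
d\mu(Y):=\alpha_k\prod_{j=1}^kK(y_{j-1}-y_j)\,dy_1\cdots dy_{k-1}\quad\text{on }(\R^2)^{k-1}.
\end{align*}
Since $1+r(Y)\leq\prod_{j=1}^k(1+|y_{j-1}-y_j|)$ and $h$ is entire, all moments of $\mu$ are finite:
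\begin{align}\label{eq:moments}
\int d|\mu|(Y)\,(1+r(Y))^N\leq\sum_{k\geq2}|\alpha_k|\,\|K_N\|_{\Lp^\infty}\|K_N\|_{\Lp^1}^{k-1}<\infty .
\end{align}
The $k$-fold convolution $K^{\ast k}$ corresponds to the symbol $\sigma^k$, so the total mass is
\begin{align}\label{eq:mass}
\mu(\cY)=\sum_{k\geq2}\alpha_kK^{\ast k}(0)=\frac1{4\pi^2}\int_{\R^2}d\xi\,h_1(\sigma(\xi)).
\end{align}

\subsection{Traces as integrals over loops}
We need two standard facts about the trace class. An operator $R$ of rank at most $m$ satisfies $\|R\|_1\leq\sqrt m\,\|R\|_2$, by the Cauchy--Schwarz inequality for its singular values. If $R_z$ is a measurable family of operators with $\int dz\,\|R_z\|_1<\infty$, then the Bochner integral $\int dz\,R_z$ is trace class, its trace norm is at most $\int dz\,\|R_z\|_1$, and its trace is $\int dz\,\tr R_z$.

For instance, let $\Omega$ be bounded. Then $A_\Omega$ is the integral over $\xi$ of the rank-one operators with kernels $(4\pi^2)^{-1}\sigma(\xi)\chi_\Omega(x)e^{i(x-x')\cdot\xi}\chi_\Omega(x')$. Thus $A_\Omega$ is trace class and
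\begin{align}\label{eq:linear}
\tr A_\Omega=\frac{|\Omega|}{4\pi^2}\int_{\R^2}d\xi\,\sigma(\xi).
\end{align}
The same idea handles the higher powers, also on unbounded sets.

\begin{lemma}\label{lem:trace}
Let $G_1,\dots,G_m\subseteq\R^2$ be Borel sets and $w_1,\dots,w_m$ Borel functions with $|w_i(x)|\leq1+|x|$. Consider the operator $T$ and its \emph{density} $\varphi$,
\begin{align*}
T:=\sum_{i=1}^mw_i\,h_1(A_{G_i}),\qquad \varphi(x,Y):=\sum_{i=1}^mw_i(x)\,\one[x+Y\subseteq G_i].
\end{align*}
Suppose that there is a constant $\kappa>0$ such that
\begin{align}\label{eq:support}
\varphi(x,Y)=0\quad\text{whenever}\quad|x|>\kappa\,(1+r(Y)).
\end{align}
Then $T$ is trace class and
\begin{align}\label{eq:traceformula}
\tr T=\int_{\cY}d\mu(Y)\int_{\R^2}dx\,\varphi(x,Y).
\end{align}
\end{lemma}

If some $w_i$ is unbounded, $T$ is at first defined as a map from $\Lp^2$ to $\Lp^2_{\mathrm{loc}}$. That it maps into $\Lp^2$ is part of the assertion.

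\begin{proof}
Fix $k\geq2$ and let $T_k:=\sum_iw_i(A_{G_i})^k$. For $x_0,\dots,x_k\in\R^2$ write $z:=(x_1,\dots,x_{k-1})$ and $Y:=(x_1-x_0,\dots,x_k-x_0)\in\cY$. Since $x_0+Y=\{x_0,\dots,x_k\}$, the kernel of $T_k$ is $\int dz\,R_z(x_0,x_k)$, where
\begin{align*}
R_z(x_0,x_k):=\varphi(x_0,Y)\prod_{j=1}^kK(x_{j-1}-x_j).
\end{align*}
For fixed $z$ this is a linear combination of the $m$ products $f_i(x_0)g_i(x_k)$, with
\begin{align*}
f_i:=w_i\chi_{G_i}K(\,\cdot-x_1),\qquad g_i:=\chi_{G_i}K(x_{k-1}-\cdot\,).
\end{align*}
The functions $f_i,g_i\in\Lp^2$ depend continuously on $z$, and the coefficients are Borel functions of $z$. So $R_z$ is a measurable family of operators of rank at most $m$, and $\tr R_z=\int dx\,R_z(x,x)$.

Put $\ell:=\prod_{j=1}^k(1+|x_{j-1}-x_j|)\geq1+r(Y)$. Where $\varphi(x_0,Y)\neq0$, assumption \eqref{eq:support} gives $|x_0|\leq\kappa\ell$, so both $1+|x_0|$ and $1+|x_1|$ are at most $(1+\kappa)\ell$. Consequently
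\begin{align*}
|\varphi(x_0,Y)|\leq m(1+\kappa)^4\,\ell^4\,(1+|x_1|)^{-3}
\end{align*}
everywhere, and hence
\begin{align*}
|R_z(x_0,x_k)|\lesssim(1+|x_1|)^{-3}\prod_{j=1}^kK_4(x_{j-1}-x_j),
\end{align*}
with a constant independent of $k$. Take the $\Lp^2$-norm in $(x_0,x_k)$ and then integrate over $x_{k-1},\dots,x_1$, in this order. This yields
\begin{align*}
\int dz\,\|R_z\|_1\leq\sqrt m\int dz\,\|R_z\|_2\lesssim\|K_4\|_{\Lp^2}^2\|K_4\|_{\Lp^1}^{k-2}.
\end{align*}
Therefore $T_k$ is trace class, $\|T_k\|_1$ obeys the same bound, and $\tr T_k=\int dz\int dx\,R_z(x,x)$.

As $h$ is entire, $\sum_{k\geq2}\alpha_kT_k$ converges in trace norm. Its sum is $T$, because the power series of $h_1(A_{G_i})$ converges in operator norm and $w_i$ is locally bounded. Substituting $x_j=x+y_j$ in $\tr T_k$ and summing over $k$ gives \eqref{eq:traceformula}. The order of integration may be changed by \eqref{eq:moments}, since $\int dx\,|\varphi(x,Y)|\lesssim(1+r(Y))^3$.
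\end{proof}

\section{Proof of Theorem \ref{thm:main}: the coefficients}\label{sec:coeff}

For $G\subseteq\R^2$ and a loop $Y$, let
\begin{align*}
\partial_YG:=\{x\in G:\ x+Y\not\subseteq G\}
\end{align*}
be the set of starting points from which the loop leaves $G$. Whether $x\in\partial_YG$ depends only on $G\cap B_{r(Y)}(x)$. If $w$ vanishes outside $G$, then
\begin{align}\label{eq:density}
wD_G\quad\text{has the density}\quad w(x)\big(\one[x+Y\subseteq G]-1\big)=-w(x)\chi_{\partial_YG}(x).
\end{align}

\subsection{Edges}
For a half-plane we have
\begin{align*}
\partial_YH_E=\{x:\ 0\leq x\cdot\nu_E<d_E(Y)\},\qquad d_E(Y):=\max_j\,(-y_j\cdot\nu_E)\in[0,r(Y)].
\end{align*}
Thus $S_E\cap\partial_YH_E$ is a rectangle of width $1$ and height $d_E(Y)$, contained in $B_{1+r(Y)}(0)$. By \eqref{eq:density}, Lemma~\ref{lem:trace} applies to both operators in \eqref{eq:defa}. They are trace class, and integration over the rectangle gives
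\begin{align}\label{eq:a}
a_1(\nu_E)=-\int d\mu(Y)\,d_E(Y),\qquad a_0(\nu_E)=-\frac12\int d\mu(Y)\,d_E(Y)^2 .
\end{align}

\subsection{Vertices}
Fix a vertex $X$ and introduce two sectors,
\begin{align*}
(C^{(1)},C^{(2)}):=\begin{cases}(C,\,C),&X\text{ convex},\\
(H^{(1)}\setminus H^{(2)},\,H^{(2)}\setminus H^{(1)}),&X\text{ concave}.\end{cases}
\end{align*}
Let $\tau^{(j)}$ be the unit vector that points from $X$ along $E^{(j)}$. The sector $C^{(j)}\subseteq H^{(j)}$ has one side in the direction $\tau^{(j)}$, and its opening is $\gamma_X$ or $\gamma_X-\pi$. The cotangent has period $\pi$, so in both cases, up to a null set,
\begin{align}\label{eq:sector}
C^{(j)}=\{s\tau^{(j)}+t\nu^{(j)}:\ t\geq0,\ s\geq t\cot\gamma_X\}.
\end{align}
Now put
\begin{align*}
Z_X:=\chi_CD_C-\chi_{C^{(1)}}D_{H^{(1)}}-\chi_{C^{(2)}}D_{H^{(2)}}.
\end{align*}
For convex $X$ this is the operator in \eqref{eq:convex}. For concave $X$, the sets $H^{(1)}\cap H^{(2)}$, $C^{(2)}$ and $C^{(1)}$ partition $C$, and multiplying $Z_X$ on the left by their characteristic functions gives the three operators in \eqref{eq:concave}. So if $Z_X$ is trace class, then all these operators are, and $b_0(X)=\tr Z_X$. By \eqref{eq:density} the density of $Z_X$ is
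\begin{align}\label{eq:phi}
\varphi_X(\,\cdot\,,Y)=\chi_{C^{(1)}\cap\partial_YH^{(1)}}+\chi_{C^{(2)}\cap\partial_YH^{(2)}}-\chi_{\partial_YC}.
\end{align}

\begin{lemma}\label{lem:corner}
If $|x|>2r(Y)/|\sin\gamma_X|$, then $\varphi_X(x,Y)=0$.
\end{lemma}

\begin{proof}
We have $|x|\,|\sin\gamma_X|\leq|x\cdot\nu^{(1)}|+|x\cdot\nu^{(2)}|$, so by symmetry we may assume that $|x\cdot\nu^{(1)}|>r(Y)$. The disc $B:=B_{r(Y)}(x)$ then lies either in $H^{(1)}$ or in its complement, and the first term of \eqref{eq:phi} vanishes at $x$.

Suppose that $X$ is convex and $B\subseteq H^{(1)}$, or that $X$ is concave and $B\cap H^{(1)}=\emptyset$. Then $C$, $C^{(2)}$ and $H^{(2)}$ coincide in $B$, so the other two terms cancel at $x$. In the two remaining cases $B$ is disjoint from $C^{(2)}$ and lies either in $C$ or in its complement, so both terms vanish at $x$.
\end{proof}

Lemma~\ref{lem:trace} now shows that $Z_X$ is trace class and that
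\begin{align}\label{eq:b}
b_0(X)=\int d\mu(Y)\,\beta_X(Y),\qquad\text{where}\quad\beta_X(Y):=\int_{\R^2}dx\,\varphi_X(x,Y).
\end{align}
Note that $|\beta_X(Y)|\lesssim r(Y)^2$ by Lemma~\ref{lem:corner}.

\begin{remark}
At a convex vertex, $\varphi_X(\,\cdot\,,Y)$ is the characteristic function of the parallelogram $\partial_YH^{(1)}\cap\partial_YH^{(2)}$. Hence \eqref{eq:b} becomes
\begin{align*}
b_0(X)=\frac1{\sin\gamma_X}\int d\mu(Y)\,d_{E^{(1)}}(Y)\,d_{E^{(2)}}(Y).
\end{align*}
\end{remark}

\section{Proof of Theorem \ref{thm:main}: the asymptotics}\label{sec:asympt}

\subsection{An exact area formula}
The next statement involves no operators.

\begin{proposition}\label{prop:area}
There is an $\epsilon>0$, depending only on $P$, such that for all $L>0$ and all loops with $r(Y)\leq\epsilon L$,
\begin{align}\label{eq:area}
|\partial_YP_L|=\sum_{E\in\cE(P)}\Big(L|E|\,d_E(Y)+\tfrac12F(E)\,d_E(Y)^2\Big)-\sum_{X\in\Xi(P)}\beta_X(Y).
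\end{align}
\end{proposition}

\begin{proof}
All sets entering \eqref{eq:phi} are built from cones, so both sides of \eqref{eq:area} are homogeneous of degree two in $(L,Y)$. We may thus take $L=1$. Write $r=r(Y)$. To an edge $E$ from $X$ to $X'=X+|E|\tau_E$ attach the trapezoid
\begin{align*}
\Theta_E:=\{X+s\tau_E+t\nu_E:\ 0\leq t<d_E(Y),\ \ t\cot\gamma_X\leq s\leq|E|-t\cot\gamma_{X'}\}.
\end{align*}
For small $r$ its cross-section at height $t$ has length $|E|+tF(E)>0$, whence
\begin{align*}
|\Theta_E|=|E|\,d_E(Y)+\tfrac12F(E)\,d_E(Y)^2 .
\end{align*}
It therefore suffices to prove that, for small $r$ and almost every $x$,
\begin{align}\label{eq:pointwise}
\chi_{\partial_YP}(x)=\sum_{E\in\cE(P)}\chi_{\Theta_E}(x)-\sum_{X\in\Xi(P)}\varphi_X(x-X,Y).
\end{align}

Let $\kappa:=\max_X2/|\sin\gamma_X|$. The left-hand side is supported within distance $r$ of $\partial P$, the term of $E$ within distance $\kappa r$ of $E$, and the term of $X$ within distance $\kappa r$ of $X$, by Lemma~\ref{lem:corner}. For $r\leq1$ all terms thus vanish outside a fixed compact set. By compactness it is enough to find, for each $p\in\R^2$, a $\delta>0$ such that \eqref{eq:pointwise} holds almost everywhere in $B_\delta(p)$ whenever $r\leq\delta$. If $\delta$ is small, only the edges and vertices containing $p$ contribute in $B_\delta(p)$. There are three cases.

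\emph{The point $p$ is not on $\partial P$.} Then both sides vanish in $B_\delta(p)$.

\emph{The point $p$ lies on an edge $E$ and is not a vertex.} For small $\delta$, the polygon coincides with $p+H_E$ in $B_{2\delta}(p)$, and both inequalities for $s$ in the definition of $\Theta_E$ hold throughout $B_\delta(p)$. So $\partial_YP$ and $\Theta_E$ both coincide with $p+\partial_YH_E$ in $B_\delta(p)$.

\emph{The point $p$ is a vertex $X$.} For small $\delta$, the polygon coincides with $X+C$ in $B_{2\delta}(X)$, so $\partial_YP$ coincides with $X+\partial_YC$ in $B_\delta(X)$. In the definition of $\Theta_{E^{(j)}}$, the inequality belonging to the other endpoint of $E^{(j)}$ holds throughout $B_\delta(X)$. By \eqref{eq:sector}, this trapezoid coincides in $B_\delta(X)$ with $X+(C^{(j)}\cap\partial_YH^{(j)})$, up to a null set. Hence \eqref{eq:pointwise} reduces to \eqref{eq:phi}.
\end{proof}

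\subsection{Integration over loops}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:trace} with $m=1$, $w_1=1$ and $G_1=P_L$. Condition \eqref{eq:support} holds because $P_L$ is bounded; the dependence of $\kappa$ on $L$ is harmless, since \eqref{eq:traceformula} is an identity. We find that $h_1(A_{P_L})$ is trace class, with trace $\int d\mu(Y)\,(L^2|P|-|\partial_YP_L|)$. Adding the linear part of $h$ and using \eqref{eq:mass} and \eqref{eq:linear}, we see that $h(A_{P_L})$ is trace class and
\begin{align*}
\tr h(A_{P_L})=L^2c_2-\int d\mu(Y)\,|\partial_YP_L| .
\end{align*}
Let $e_L(Y)$ be the right-hand side of \eqref{eq:area} minus its left-hand side, now for an arbitrary loop $Y$. By \eqref{eq:a} and \eqref{eq:b}, the $\mu$-integral of the right-hand side of \eqref{eq:area} equals $-Lc_1-c_0$. Thus
\begin{align*}
\tr h(A_{P_L})=L^2c_2+Lc_1+c_0+\int d\mu(Y)\,e_L(Y).
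\end{align*}
If $r(Y)\leq\epsilon L$, then $e_L(Y)=0$ by Proposition~\ref{prop:area}. If $r(Y)>\epsilon L$, then every term in \eqref{eq:area} is bounded by a constant times $r(Y)^2$, since $|\partial_YP_L|\leq L^2|P|$, $d_E(Y)\leq r(Y)$ and $|\beta_X(Y)|\lesssim r(Y)^2$. Therefore, for every $N$,
\begin{align}\label{eq:remainder}
\Big|\int d\mu(Y)\,e_L(Y)\Big|\lesssim\int_{r(Y)>\epsilon L}d|\mu|(Y)\,r(Y)^2\leq(\epsilon L)^{-N}\int d|\mu|(Y)\,r(Y)^{N+2}.
\end{align}
The last integral is finite by \eqref{eq:moments}, which completes the proof.
\end{proof}

\begin{remark}
Two refinements can be read off from \eqref{eq:remainder}.
\begin{enumerate}
\item If $K$ has compact support and $h$ is a polynomial, then $r(Y)$ is bounded on the support of $\mu$. The error in \eqref{eq:intro} then vanishes for all large $L$.
\item Suppose only that $\sigma$ has integrable derivatives up to some order $n\geq7$. Then $K_{n-3}\in\Lp^1\cap\Lp^\infty$, and the same proof gives \eqref{eq:intro} with error $\mathcal{O}(L^{5-n})$.
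\end{enumerate}
\end{remark}

\end{document}
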